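\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\Td}{T^{\diamond}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Precise asymptotics for sparse random graphs with many triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the Erd\H{o}s-R\'enyi random graph with $n$ vertices and constant average degree has at least $k$ triangles. Its logarithm is known to leading order. We compute it with an additive error $O(k^{1/3}+\log n)$ for every $k$, including the window in which disjoint triangles give way to a near-clique. Below this window for all $k$, and above it for almost all $k$, we compute the probability itself up to a factor $1+o(1)$. In the latter case we also identify the conditioned graph in total variation. The second-order term oscillates in $k$ and reflects a competition between two kinds of near-clique. As a consequence, we disprove a conjecture of Chakraborty, van der Hofstad and den Hollander on the largest clique of the conditioned graph: for $k$ of order $n$, it holds for one quarter of the values of $k$ and fails for the other three quarters.
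\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

Fix $\lambda>0$, let $G=G_{n,p}$ be the Erd\H{o}s-R\'enyi random graph with $p=\lambda/n$, and let $T$ count its triangles. Then $T$ converges in law to a Poisson variable with mean $\mu=\lambda^3/6$ (see \cite{JLR}). We ask two questions about $k=k_n$ growing with $n$. \emph{Is there an asymptotic formula for $\PP(T\geq k)$, and not only for its logarithm? Which graph exactly do we see on this event?}

\medskip
\paragraph{\bf Triangles.}
Put $c_*=\frac12 6^{2/3}$. Chakraborty, van der Hofstad and den Hollander \cite[Theorem 1.2]{CHH} proved that
\begin{equation}\label{known}
\log\PP(T\geq k)=-(1+o(1))\,c_*k^{2/3}\log n
\end{equation}
for $k\gg(\log n)^3$. Independently, Ganguly, Hiesmayr and Nam \cite{GHN} obtained \eqref{known} when $k^{1/3}\log k>(c_*+\varepsilon)\log n$ and $k\leq n^{1/10-\varepsilon}$. They also showed that $\log\PP(T\geq k)=-k\log k+O(k)$ when $k^{1/3}\log k<(c_*-\varepsilon)\log n$. Both papers find a near-clique in the conditioned graph in the regime \eqref{known}. It is conjectured in \cite[Section 1.6]{CHH} that with high probability there is even a clique on $a$ vertices, with $a$ the largest integer such that $\binom a3\leq k$. To our knowledge, these are the sharpest results available on $\PP(T\geq k)$.

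\medskip
\paragraph{\bf Related work.}
For larger $p$, the leading order of the logarithmic upper tail was found in a series of papers that includes Chatterjee and Varadhan \cite{CV}, Chatterjee and Dembo \cite{CD}, Lubetzky and Zhao \cite{LZ}, and Harel, Mousset and Samotij \cite{HMS}. Other subgraphs are treated by Basak and Basu \cite{BB}, Basu Roy Chowdhury \cite{BRC}, and Cohen Antonir, Harel, Mousset and Samotij \cite{CAHMS}. Finer estimates are known for two neighbouring problems. A second-order term for the number of vertices in triangles appears in \cite{CHH2}. For the \emph{lower} tail of $T$, Lintott, Perkins and Yap \cite{LPY} give asymptotic formulas and a description in total variation.

\medskip
\paragraph{\bf Organisation of this section.}
After fixing notation in Section \ref{sec-not}, we answer the first question in Section \ref{sec-prob} and the second in Section \ref{sec-struct}. Section \ref{sec-disc} discusses the method and what remains open.

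\subsection{Introductory notation}\label{sec-not}

We write $e(H)$, $T(H)$ and $Q(H)$ for the numbers of edges, triangles and \emph{cherries} (pairs of adjacent edges) of a graph $H$. We abbreviate $L=\log n$ and $\bb(N,j)=\binom Nj p^j(1-p)^{N-j}$. Implicit constants depend only on $\lambda$ and on quantities declared to be fixed, and whp means with probability $1-o(1)$.

Every integer $0\leq k\leq\binom n3$ has a unique representation
\begin{equation}\label{rep}
k=\binom a3+\theta\binom a2,\qquad a\in\{2,\ldots,n\},\quad \theta\in[0,1).
\end{equation}
With $\alpha=\log a/\log n$, define
\begin{equation}\label{psi}
\psi_\alpha(\theta)=\min\Big\{\sqrt\theta,\ 1-\tfrac12(1+\alpha)(1-\theta)\Big\},\qquad
\theta_c(\alpha)=\Big(\frac{1-\alpha}{1+\alpha}\Big)^2 .
\end{equation}
For $\theta<1$, the minimum equals $\sqrt\theta$ if and only if $\theta\leq\theta_c(\alpha)$. Finally, put
\begin{equation}\label{Psi}
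\Psi(k)=\Psi_0+\psi_\alpha(\theta)\,a\log n,\qquad \Psi_0=\binom a2\log\frac1p-a\log\frac na .
\end{equation}
Since $a=(6k)^{1/3}+O(1)$, we have
\begin{equation}\label{Psi-rough}
\Psi(k)=c_*k^{2/3}\log(1/p)+O(aL).
\end{equation}

\subsection{The upper tail probability}\label{sec-prob}

Our first theorem replaces the error $o(k^{2/3}\log n)$ in \eqref{known} by $O(k^{1/3}+\log n)$, and puts no restriction on $k$.

\begin{thm}{\bf [Expansion of the upper tail]}\label{thm-log}
Uniformly in $0\leq k\leq\binom n3$,
\begin{equation}\label{main1}
-\log\PP(T\geq k)=\min_{0\leq j\leq k}\Big\{\Psi(k-j)+\log\frac{j!}{\mu^j}\Big\}+O(k^{1/3}+\log n).
\end{equation}
If $k^{1/3}\log k/\log n\to\infty$, then also
\begin{equation}\label{main2}
-\log\PP(T\geq k)=\Psi(k)+O\Big(k^{1/3}+\frac{(\log n)^2}{\log k}\Big).
\end{equation}
\end{thm}

In the subcritical regime of \cite{GHN}, the factor $\ee^{O(k)}$ can be replaced by $1+o(1)$.

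\begin{thm}{\bf [Exact Poisson tail]}\label{thm-poi}
Fix $\varepsilon>0$. If $k\geq1$ and $k^{1/3}\log k\leq(c_*-\varepsilon)\log n$, then $\PP(T\geq k)=(1+o(1))\,\PP(\mathrm{Poi}(\mu)\geq k)$. Conditionally on $T\geq k$, whp all triangles are vertex-disjoint.
\end{thm}

For large $k$, the answer depends on how certain real numbers are rounded. Put $\nu_m=\mu+\binom m2(n-m)p^2$. For integers $z\geq0$ and $a<m\leq n$, define the reals $x_z\geq1$ and $y_m$ by
\begin{equation}\label{xy}
\binom{x_z}2=\theta\binom a2+z(a-2),\qquad \binom m3\bigg(\frac{y_m}{\binom m2}\bigg)^3+\nu_m=k,
\end{equation}
and let
\begin{equation}\label{UV}
U_z=\binom na(n-a)\,\bb\Big(\tbinom a2,\tbinom a2-z\Big)\,\bb\big(a,\lceil x_z\rceil\big),\qquad
V_m=\binom nm\,\bb\Big(\tbinom m2,\lceil y_m\rceil\Big).
\end{equation}

\begin{dfn}{\bf [Generic values]}\label{def-gen}
Given $\varepsilon>0$, let $Z=\lceil32/\varepsilon^2\rceil$, and let $z$ and $m$ range over $0\leq z\leq Z$ and $a<m\leq\min\{a+Z,n\}$. We call $k$ \emph{$\varepsilon$-generic} if $\varepsilon\leq\theta\leq1-\varepsilon$ and all these $x_z$ and $y_m$ are at distance at least $\varepsilon^3$ from the integers. \hfill$\spadesuit$
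\end{dfn}

Almost all $k$ are generic. Indeed, for $a\to\infty$ and $\theta\geq\varepsilon$, raising $k$ by one raises $x_z$ by $(1+o(1))/(a\sqrt\theta)$ and $y_m$ by $(1+o(1))/a$. So, among the $\binom a2$ values of $k$ with a given $a<n$, the proportion that is not $\varepsilon$-generic is at most $2\varepsilon+2(2Z+1)\varepsilon^3+o(1)$, which tends to $0$ with $\varepsilon$.

\begin{thm}{\bf [Asymptotic formula for the upper tail]}\label{thm-exact}
Fix $\varepsilon>0$ small enough in terms of $\lambda$. If $k<\binom n3$ is $\varepsilon$-generic and $k^{1/3}\log k/\log n\to\infty$, then
\begin{equation}\label{main3}
\PP(T\geq k)=(1+o(1))\Big(\sum_z U_z+\sum_m V_m\Big),
\end{equation}
with $z$ and $m$ ranging as in Definition \ref{def-gen}.
\end{thm}

\subsection{The conditioned graph}\label{sec-struct}

Each term in \eqref{main3} belongs to a planted model.

\begin{dfn}{\bf [Capped and perforated cliques]}
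In the \emph{capped model} $\mathsf C_z$, choose an $a$-set $A$ and a vertex $v\notin A$, join all but $z$ of the pairs in $A$, and join $v$ to exactly $\lceil x_z\rceil$ vertices of $A$. In the \emph{perforated model} $\mathsf P_m$, choose an $m$-set and place exactly $\lceil y_m\rceil$ edges in it. All choices are uniform. In both models, the pairs not contained in the planted vertex set are edges independently with probability $p$. \hfill$\spadesuit$
\end{dfn}

\begin{thm}{\bf [Law of the conditioned graph]}\label{thm-tv}
Under the conditions of Theorem \ref{thm-exact}, the law of $G$ given $T\geq k$ is at total variation distance $o(1)$ from the mixture of the models $\mathsf C_z$ and $\mathsf P_m$ with weights proportional to $U_z$ and $V_m$.
\end{thm}

Let $\omega(G)$ be the size of the largest clique. The conjecture in \cite{CHH} says that $\PP(\omega(G)\geq a\mid T\geq k)\to1$.

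\begin{thm}{\bf [The largest clique]}\label{thm-clique}
Under the conditions of Theorem \ref{thm-exact}:
\begin{enumerate}
\item[\rm(a)] If $\theta\geq\theta_c(\alpha)+\varepsilon$, then $\PP(\omega(G)\leq(1-c)a\mid T\geq k)\to1$ for some $c=c(\varepsilon)>0$.
\item[\rm(b)] If $\theta\leq\theta_c(\alpha)-\varepsilon$, then $\PP(\omega(G)=a-z\mid T\geq k)=U_z/\sum_{z'}U_{z'}+o(1)$ for $0\leq z\leq Z$.
\end{enumerate}
Consequently, if $a=n^{1/3+o(1)}$, then $\PP(\omega(G)\geq a\mid T\geq k)$ is $1-o(1)$ for a proportion $\frac14-o(1)$ of the values of $k$ with this $a$, and $o(1)$ for a proportion $\frac34-o(1)$. If $a=n^{o(1)}$ and $a\log a/\log n\to\infty$, then both proportions are $\frac12-o(1)$.
\end{thm}

\subsection{Discussion}\label{sec-disc}

\paragraph{\bf Edges against entropy.}
A clique with one partly attached vertex is the extremal graph in the Kruskal-Katona theorem. It has about $\sqrt\theta\,a$ more edges than $K_a$. Deleting $\frac12(1-\theta)a$ scattered edges from $K_{a+1}$ leaves more edges than that, but each deleted edge brings an entropy $\log a$. These are the two branches of \eqref{psi}. The variational problem in \cite{CHH} counts edges only, and so does not see the second branch.

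\medskip
\paragraph{\bf Origin of the tools.}
We pass to a subgraph in which every edge lies in many triangles, known as a truss \cite{Cohen}. This is a variant of the cores of \cite{HMS}, which are also used in \cite{CHH}. The other triangles are bounded by a moment argument in the tradition of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} and of Erd\H{o}s and Tetali \cite{ET}. Treating disjoint triangles separately for small $k$ follows \cite{GHN}, and locating the near-clique by the stability theorem of Keevash \cite{Keevash} follows \cite{HMS,CHH}. The new steps are a count of the trusses that loses only a factor $\ee^{O(a+L)}$, the resulting second-order variational problem, and the analysis near its minimisers.

\medskip
\paragraph{\bf Extension: The remaining values of $k$.}
We do not obtain an asymptotic formula for large non-generic $k$, nor when $k^{1/3}\log k/\log n$ converges to a limit in $[c_*,\infty)$. There we only have Theorem \ref{thm-log}. For non-generic $k$ we expect moderate deviations of the number of cherries among the missing edges to enter.

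\medskip
\paragraph{\bf Outline.}
Sections \ref{S2} and \ref{S3} prove Theorems \ref{thm-log} and \ref{thm-poi}, subject to a variational lemma that is proved in Section \ref{S4}. Section \ref{S5} proves Theorems \ref{thm-exact}, \ref{thm-tv} and \ref{thm-clique}.

\section{Lower bound on the upper tail}\label{S2}

Call a triangle of $G$ \emph{solitary} if it shares no edge with another triangle. Let $\Td$ be the number of triangles that are not solitary. Note that $\Td$ is increasing in $G$.

\begin{lem}{\bf [Disjoint triangles]}\label{lem-disj}
Let $0\leq j\leq L^{10}$ and $n-L^{10}\leq n'\leq n$. In $G_{n',p}$, each of the events $\{T=j,\ \Td=0\}$ and $\{T=j,\ \text{all triangles are vertex-disjoint}\}$ has probability $(1+o(1))\ee^{-\mu}\mu^j/j!$, uniformly in $j$ and $n'$.
\end{lem}

\begin{proof}
The expected number of families of $j$ edge-disjoint triangles is at most $\mu^j/j!$. The vertices outside such a family span no triangle with probability $\ee^{-\mu}+o(1)$. This bounds the first, larger, event from above.

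The expected number of families of $j$ vertex-disjoint triangles is $(1+o(1))\mu^j/j!$. Any other triangle shares at most one edge with such a family. So, given that the family is present, Harris' inequality shows that there is no other triangle with probability at least $(1-p^3)^{\binom n3}(1-p^2)^{3jn}=\ee^{-\mu}+o(1)$. This bounds the second event from below.
\end{proof}

\begin{prop}{\bf [Lower bound]}\label{prop-lower}
If $j=0$, or if $0\leq j\leq k\leq L^9$, then
\[
\log\PP(T\geq k)\geq-\Psi(k-j)-\log(j!/\mu^j)-O(k^{1/3}+L).
\]
\end{prop}

\begin{proof}
Let $a,\theta,\alpha,\Psi_0$ refer to $t=k-j$. Let $\mathcal H$ be a family of connected graphs on $m\leq\max\{a+1,6\}$ labelled vertices, each having $h$ edges, at least $t$ triangles, and a $K_4$. Consider the event that a given $m$-set spans a component of $G$ equal to a given member of $\mathcal H$, while the rest of $G$ has exactly $j$ triangles, all vertex-disjoint. The rest contains no $K_4$, so these events are disjoint. Using Lemma \ref{lem-disj}, or Harris' inequality when $j=0$, we get
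\[
\PP(T\geq k)\geq\Omega(1)\binom nm|\mathcal H|\,p^{h}(1-p)^{mn}\,\frac{\mu^j}{j!}.
\]
Here $(1-p)^{mn}=\ee^{-O(a)}$. If $a\leq5$, then $\Psi(t)=O(L)$ and we take $K_6$. If $a\geq6$ and $\theta=0$, then we take $K_a$. Otherwise we have two choices with $m=a+1$.

The first is $K_a$ with an extra vertex of degree $\min\{a,\lceil\sqrt\theta a\rceil+1\}$. For it, $\log(\binom nm|\mathcal H|p^h)\geq-\Psi_0-\sqrt\theta\,aL-O(a+L)$. The second consists of all graphs obtained by deleting $f=\lfloor\frac12(1-\theta)a\rfloor$ edges from $K_{a+1}$. These have at least $\binom{a+1}3-f(a-1)\geq t$ triangles, and $|\mathcal H|\geq a^f$. The same logarithm is now at least $-\Psi_0-(a-(1+\alpha)f)L-O(a+L)$. The better choice proves the claim.
\end{proof}

\section{Upper bound on the upper tail}\label{S3}

We estimate $\PP(Y\geq t)$ along a sequence $t=t_n$, where $Y$ is $T$ or $\Td$. Up to Section \ref{sec-compl}, the quantities $a,\theta,\alpha,\Psi_0$ refer to $t$. There are three settings, each with its own parameters $w,\kappa,\sigma$:
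\[
\begin{array}{l|l|c|c|c|c}
&\text{range}&Y&w&\kappa&\sigma\\ \hline
\text{(I)}&a\geq L^3&T&a/L^2&1/(24w)&1\\
\text{(II)}&a<L^3,\ a\to\infty&\Td&\text{any }1\ll w\ll a&L/(10w)&0\\
\text{(III)}&a<L^3,\ a\log a\gg L&T&\sqrt L&\frac14\log a&\mu\sqrt a+1
\end{array}
\]
Put $\cE=a+L+L^2/\kappa$. In all three settings,
\begin{equation}\label{par}
1\ll w\ll a,\quad a/w\leq L^3,\quad \kappa\gg L/a,\quad \sigma=O(a),\quad \sigma=o(\kappa a),\quad \cE=o(aL).
\end{equation}
Moreover, for $m\leq2a$ we have $\nu_m=O(1+a^2/n)=O(a)$ and $\kappa\nu_m=O(\cE)$.

\subsection{The truss and the light triangles}

\begin{dfn}{\bf [Truss]}
Starting from $G$, repeatedly delete an edge that lies in fewer than $w$ triangles of the current graph, and finally discard isolated vertices. The result $J$ is the \emph{truss}. It is the largest subgraph of $G$ in which every edge lies in at least $w$ triangles. Triangles of $G$ not contained in $J$ are \emph{light}. \hfill$\spadesuit$
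\end{dfn}

All degrees in $J$ exceed $w$. We charge each light triangle to the first of its edges to be deleted. Every edge receives fewer than $w$ charges, and edges of $J$ receive none.

\begin{lem}{\bf [Light triangles are expensive]}\label{lem-light}
Let $J_0$ be a graph with at most $a^2$ edges, and let $F$ be a set of pairs outside $J_0$. Let $\PP'$ be the law of $G$ given that $J_0$ is present and all pairs in $F$ are absent. Let $\nu$ be at least the $\PP'$-expected number of triangles not contained in $J_0$. Then, for $n$ large and $0<x\leq a^3$,
\[
\PP'\big(J=J_0,\ Y-T(J_0)\geq\nu+x\big)\leq\exp\Big(\sigma-\frac{\kappa x^2}{\nu+x}\Big).
\]
\end{lem}

\begin{proof}
Call a sequence of subgraphs of $G$ \emph{fresh} if each has an edge that is neither in $J_0$ nor in its predecessors.

\smallskip\noindent\textbf{Setting (I).}
Let $s=\lfloor x/(12w)\rfloor$. Fewer than $s$ triangles carry at most $3sw\leq x/4$ charges on their edges. Hence, on the event in question, there are at least $(\nu+\frac34x)^s$ fresh sequences of $s$ triangles. Now condition on the presence of a fresh sequence of length less than $s$. The expected number of continuations that share no edge with it is at most $\nu$. There are at most $3sn$ other candidates, each present with probability at most $p$, and $3s\lambda\leq x/4$. By Markov's inequality, the probability is at most
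\[
\Big(\frac{\nu+x/4}{\nu+3x/4}\Big)^s\leq\exp\Big(-\frac{sx}{2(\nu+x)}\Big)\leq\exp\Big(1-\frac{x^2}{24w(\nu+x)}\Big).
\]

\noindent\textbf{Setting (II).}
A triangle that is not solitary lies in a diamond, that is, a $K_4$ minus an edge. By the same charging argument, $x$ such light triangles yield a fresh sequence of $s=\lceil x/(5w)\rceil$ diamonds. The edges of $J_0$ and of fewer than $s$ diamonds cover $n^{o(1)}$ vertices. A continuation with $r\in\{0,\ldots,4\}$ new vertices has at least $r+1$ new edges. So the expected number of continuations is at most $n^{-1+o(1)}$, and the probability is at most $n^{-s/2}\leq\ee^{-xL/(10w)}$.

\smallskip\noindent\textbf{Setting (III).}
By the previous paragraph, the probability of $x/2$ non-solitary light triangles is at most $\ee^{-x\sqrt L/20}\leq\ee^{-\kappa x}$. Solitary triangles are edge-disjoint from each other and from $J$. So the probability of $j=\lceil x/2\rceil$ of them is at most $\mu^j/j!\leq\ee^{\mu\sqrt a}a^{-j/2}\leq\ee^{\mu\sqrt a-\kappa x}$.
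\end{proof}

\subsection{The shape of the truss}

We use the standard bound $6T(H)\leq(2e(H))^{3/2}$ and its stability version, which is due to Keevash \cite{Keevash} and is also proved in \cite{HMS}. We quote it as in \cite[Proposition 5.4]{CHH}.

\begin{prop}{\bf [Stability]}\label{prop-keevash}
If $6T(H)\geq(1-\delta)(2e(H))^{3/2}$ with $\delta\geq e(H)^{-1/2}$, then $H$ has a subgraph of minimum degree at least $(1-4\delta^{1/2})(2e(H))^{1/2}$.
\end{prop}

Delete vertices from $J$ one at a time, by a fixed rule, as long as some vertex has current degree less than $0.8a$. Let $S$ be the remaining set, $m=|S|$, and let $F$ be the complement of $J[S]$ on $S$. Put $f=e(F)$ and $Q=Q(F)$. Let $X$ be the number of edges of $J$ not inside $S$. Let $d<0.8a$ be the largest degree of a deleted vertex at the time of its deletion, attained by $v_1$ say, and put $X'=X-d$. If no vertex is deleted, then $d=X'=0$.

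\begin{lem}{\bf [The truss is a near-clique]}\label{lem-rough}
There is a sequence $\eta\to0$ such that the following holds. Call $J$ \emph{concentrated} if $e(J)\leq a^2$, $|m-a|\leq\eta a$ and $f\leq\eta a^2$. Then, for $n$ large,
\[
\PP(Y\geq t,\ J\text{ is not concentrated})\leq\ee^{-\Psi(t)-aL}.
\]
\end{lem}

\begin{proof}
A truss with $j\geq1$ edges has $v\leq\min\{n,2j/w\}$ vertices. The sum of $p^j$ over all such graphs is at most
\[
\sum_v\binom nv\Big(\frac{\ee v^2p}{2j}\Big)^j\leq\sum_v\Big[\Big(\frac{\ee n}v\Big)^{2/w}\,\frac{\ee\lambda v}{nw}\Big]^j ,
\]
and there are at most $j$ terms. The bracket is always $O(1/w)$. It is at most $n^{-1+o(1)}$ when $j\leq a^2L$, since then $v/w\leq2L^7$. Hence the sum of $p^{e(J_0)}$ over all possible trusses $J_0$ is at most $2$, and, for fixed $\gamma\in(0,1)$,
\[
\PP\big(e(J)\geq\tfrac12(1+\gamma)a^2\big)\leq\exp\big(-\tfrac12(1+\gamma-o(1))a^2L\big).
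\]
Next, Lemma \ref{lem-light} with no absent pairs, $\nu=\mu+\lambda a^2$ and $x=\gamma a^3/7$ gives
\[
\PP\big(Y\geq t,\ e(J)\leq a^2,\ 6T(J)\leq(1-\gamma)a^3\big)\leq2\exp\big(\sigma-\Omega(\kappa a^3)\big).
\]
Both bounds are $o(\ee^{-\Psi(t)-aL})$, because $\Psi(t)+aL=(\frac12+o(1))a^2L$. This stays true if $\gamma\to0$ slowly enough. Outside these two events, Proposition \ref{prop-keevash} gives a subgraph of $J$ with minimum degree at least $(1-o(1))a$. It has $(1+o(1))a$ vertices, all in $S$, and it contains all but $o(a^2)$ edges of $J$. The other vertices of $S$ have degree at least $0.8a$, so there are $o(a)$ of them. The claim follows.
\end{proof}

If $J$ is concentrated, then $F$ has maximum degree at most $0.201a$. Any two vertices of $S$ then have more than $w$ common neighbours in $J$, so the maximality of $J$ gives $G[S]=J[S]$.

\begin{lem}{\bf [The outer part of the truss]}\label{lem-outer}
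Let $H$ be a graph without isolated vertices on an arbitrary $m$-set $S$. Consider the possible trusses $J_0$ with $J_0[S]=H$, with $e(J_0)\leq a^2$, and with exactly $X$ edges not inside $S$. For $n$ large:
\begin{enumerate}
\item[\rm(a)] The sum of $p^X$ over these $J_0$ is at most $n^{-0.98X}$.
\item[\rm(b)] The sum over those for which the deletion procedure yields $S$, $d$ and $X'$ is at most $n2^mp^dn^{-0.98X'}$.
\item[\rm(c)] Given $G[S]=H$ and $J_0\subseteq G$, Lemma \ref{lem-light} applies with $\nu=\nu_m+\lambda X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $X\geq1$. There are $r\leq2X/w$ vertices outside $S$, and at most $2a^2/w$ vertices in all. Even with an extra factor $2^r$, the number of choices is at most
\[
\sum_{1\leq r\leq2X/w}(2n)^r\binom{\lfloor2a^2r/w\rfloor}{X}\leq X(2n)^{2X/w}\Big(\frac{4\ee a^2}{w^2}\Big)^X=n^{o(X)} .
\]
(b) Each of the $r$ deleted vertices other than $v_1$ lies in at least $w$ edges that avoid $v_1$, so $r\leq2X'/w$. Choose $v_1$, these $r$ vertices, the $d$ edges removed with $v_1$ (at most $2^{m+r}$ ways), and the other $X'$ edges. Each of the latter meets one of the $r$ vertices, so the count in (a) applies with $X'$ in place of $X$.

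(c) Triangles not contained in $J_0$ that use one of the $X$ edges contribute at most $Xnp$. The others contribute at most $\binom m2(n-m)p^2$ if they have two vertices in $S$, and at most $\mu$ if they have fewer. None lies inside $S$.
\end{proof}

\subsection{The cost of a profile}

The \emph{profile} of $G$ is $(m,f,Q,d,X',\ell)$, where $\ell=\min\{Y-T(J),t\}$. There are $n^{O(1)}$ profiles. Let $\Pi$ be the probability that $Y\geq t$, that $J$ is concentrated, and that $G$ has a given profile. We only consider profiles with $\Pi>0$. Put $x=(\ell-2\lambda X)_+$ and
\[
i=m-a,\quad \phi=\frac fa,\quad u=\frac{\sqrt{2Q}}a,\quad \rho=\frac{\frac12(d+4\lambda)X+x}{\binom a2},\quad \zeta=\frac{X'}{100a}+\frac x{a^2}.
\]
Put also $q=1+|i|+\phi$, which is $o(a)$. Since $Q\leq\binom f2$ and $Q\leq0.201af$, we have
\begin{equation}\label{adm}
u\leq\phi,\qquad u^2\leq0.41\phi .
\end{equation}
By inclusion-exclusion,
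\begin{equation}\label{inex}
T(J[S])=\binom m3-f(m-2)+Q-T(F).
\end{equation}
A vertex deleted at degree $d'\leq d$ destroys at most $\frac12dd'$ triangles, so $T(J)\leq T(J[S])+\frac12dX$. As $t\leq T(J)+\ell$, we obtain
\begin{equation}\label{con0}
t\leq\binom m3-f(m-2)+Q+\rho\binom a2 .
\end{equation}
After subtracting $\binom a3$ and dividing by $\binom a2$, this gives
\begin{equation}\label{con}
\theta\leq i-2\phi+u^2+\rho+O(q^2/a).
\end{equation}
Define the normalised cost $\cK$ by $\Pi=\exp(-\Psi_0-\cK aL)$, and let $h(\rho)=\max\{\sqrt\rho,\,1.21\rho\}$. The function $h$ is increasing and subadditive.

\begin{lem}{\bf [Probability of a profile]}\label{lem-profile}
Let $N_F$ be the number of graphs on $m$ labelled vertices with $f$ edges, $Q$ cherries and maximum degree at most $0.201a$. Then
\begin{equation}\label{cost}
\cK\geq i-\phi+h(\rho)+\zeta-\frac{\log N_F}{aL}-O\Big(\frac{\cE}{aL}+\frac qL+\frac{q^2}a\Big).
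\end{equation}
Moreover, $N_F\leq a^f\ee^a$, and $\log N_F\leq\alpha\phi\,aL+f\log\phi-\Lambda+O(f+a)$ with
\begin{equation}\label{Lambda}
\Lambda=\max\big\{2f\log\phi,\ \ \alpha u\,aL,\ \ 4.9\,\alpha u^2aL\big\}.
\end{equation}
\end{lem}

\begin{proof}
We sum over $S$, over $F$, and over the outer part of $J$. For the light triangles we use Lemma \ref{lem-outer}(c). If $x\geq2\nu_m$, then $\ell$ exceeds $\nu=\nu_m+\lambda X$ by at least $\max\{\nu,x/2\}$. So, for every $x$, the light triangles contribute a factor at most $\exp(\sigma+\kappa\nu_m-\kappa x/4)$. With Lemma \ref{lem-outer}(b), this gives
\[
\Pi\leq\binom nm p^{\binom m2-f}N_F\exp\big(-dL-0.98X'L-\tfrac14\kappa x+O(\cE)\big).
\]
The logarithm of $\binom nmp^{\binom m2-f}$ is at most $-\Psi_0-(i-\phi)aL+O(qa+q^2L)$.

Put $\delta=(d+4\lambda)/(a-1)\leq0.801$ and $\xi=X'/a$, so that $\rho\leq\delta(\delta+\xi)+x/\binom a2$. Since $\sqrt{\delta(\delta+\xi)}\leq\delta+\frac12\xi$ and $1.21\delta\leq0.97$, we have $h(\delta(\delta+\xi))\leq\delta+0.97\xi$. Therefore
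\[
aL\big(h(\rho)+\zeta\big)\leq dL+0.98X'L+O\big(L+L\sqrt x+Lx/a\big)\leq dL+0.98X'L+\tfrac14\kappa x+O(\cE),
\]
where the last step uses the AM-GM inequality and $\kappa\gg L/a$. This proves \eqref{cost}.

Next, $N_F\leq(\ee a^2/f)^f\leq a^f\ee^a$. For the finer bound, note that there are at most $2^{2f+m}$ degree sequences $(d_v)$. By pairing half-edges, each is realised by at most $(2f)^f/\prod_vd_v!$ graphs. It remains to show that $\sum_v\log d_v!\geq\Lambda-O(f+a)$.

Jensen's inequality gives $\sum_v\log d_v!\geq2f\log(2f/(\ee m))$, which covers the first term in \eqref{Lambda}. The ratio $\log(j!)/\binom j2$ decreases in $j\geq2$, being a weighted average of the decreasing sequence $\log r/(r-1)$, $2\leq r\leq j$. Hence, if all degrees are at most an integer $D\geq2$, then
\[
\sum_v\log d_v!\geq\frac{2Q\log(D/\ee)}{D-1}.
\]
The choice $D=\lceil0.201a\rceil$ covers the third term. If $ua\geq\ee$, then we may also take $D=\lceil\sqrt{2Q}\rceil=\lceil ua\rceil$, which gives the lower bound $ua\log(ua/\ee)$. This bound is trivial if $ua<\ee$. Since $ua\log(ua/\ee)\geq ua\log a-a$, it covers the second term.
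\end{proof}

Lemma \ref{lem-profile} and \eqref{con} lead to the following problem, which we solve in Section \ref{S4}. Extend $\psi_\alpha$ to a continuous, strictly increasing function on $\mathbb R$ by $\psi_\alpha(y+1)=\psi_\alpha(y)+1$.

\begin{lem}{\bf [Second-order variational problem]}\label{lem-var}
Let $\alpha\in[0,1]$. Then $\psi_\alpha$ is subadditive on $\mathbb R$. If $i\in\mathbb Z$ and $\phi,u,\rho\geq0$ satisfy \eqref{adm}, then
\[
\cC:=i-(1+\alpha)\phi+\alpha\max\{u,4u^2\}+h(\rho)\ \geq\ \psi_\alpha(i-2\phi+u^2+\rho).
\]
If equality holds and $\theta:=i-2\phi+u^2+\rho\in[0,1)$, then one of the following occurs:
\begin{enumerate}
\item[\rm(E1)] $\rho=u=0$ and $\phi=\frac12(i-\theta)$. If moreover $\alpha=0$, then $i=\theta=0$.
\item[\rm(E2)] $0<\theta\leq\theta_c(\alpha)$, $i=\phi=0$ and $\rho=\theta$.
\item[\rm(E3)] $0<\theta\leq\theta_c(\alpha)$, $i=1$, $\rho=0$ and $\phi=u=1-\sqrt\theta$.
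\end{enumerate}
\end{lem}

Subadditivity implies that
\begin{equation}\label{holder}
|\psi_\alpha(y)-\psi_\alpha(y')|\leq\sqrt{|y-y'|}\qquad\text{when }|y-y'|\leq1 .
\end{equation}
For a fixed $K$, call a profile \emph{$K$-relevant} if $\Pi\geq\exp(-\Psi(t)-K(a+L))$.

\begin{prop}{\bf [Relevant profiles]}\label{prop-rel}
Along any sequence of $K$-relevant profiles:
\begin{enumerate}
\item[\rm(a)] $i,\phi,u,\rho$ are bounded.
\item[\rm(b)] If $(\alpha,\theta,i,\phi,u,\rho)$ converges and $\lim\theta<1$, then the limit satisfies one of {\rm(E1)--(E3)}. Moreover, $X'=o(a)$ and $\rho=(d/a)^2+o(1)$.
\item[\rm(c)] $\log\Pi\leq-\Psi(t)+O(\cE)$.
\end{enumerate}
Consequently, $\log\PP(Y\geq t)\leq-\Psi(t)+O(\cE)$.
\end{prop}

\begin{proof}
We pass to subsequences freely. Relevance gives
\begin{equation}\label{rel}
\cK\leq\psi_\alpha(\theta)+O(1/L+1/a).
\end{equation}

(a) Suppose that $|i|+\phi+\rho\to\infty$. Divide $(i,\phi,\rho)$ by this sum, and let $(\hat\imath,\hat\phi,\hat\rho)\neq0$ be the limit. Let $\hat\alpha=\lim\alpha$. From \eqref{con}, and from \eqref{cost} with $N_F\leq a^f\ee^a$, we get
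\[
\hat\imath+\hat\rho\geq1.59\hat\phi,\qquad \hat\imath+1.21\hat\rho\leq(1+\hat\alpha)\hat\phi .
\]
These force $\hat\phi>0$ and $\hat\alpha\geq0.59$. So we are in setting (I), with $\cE=O(a)$, $\phi\to\infty$ and $q=O(\phi)$. Average the first and third terms of \eqref{Lambda} with weights $0.6$ and $0.4$, to get $\Lambda\geq1.2f\log\phi+u^2aL$. Then \eqref{cost}, \eqref{con} and $h(\rho)\geq\rho$ give
\[
\cK\geq\theta+(1-\alpha)\phi+\frac{0.2\,\phi\log\phi}L-O\Big(\frac\phi L+\frac{\phi^2}a\Big).
\]
The error is $o(\phi\log\phi/L)$, because $1\ll\phi\ll a$ and $\log a\geq L/2$. Since $\psi_\alpha(\theta)\leq\theta+\frac12(1-\alpha)$, this contradicts \eqref{rel}.

(b) By (a), Lemmas \ref{lem-profile} and \ref{lem-var}, and \eqref{con},
\begin{equation}\label{bounded}
\cK\geq\cC+\zeta-O\big(\cE/(aL)\big),\qquad \cC\geq\psi_\alpha(i-2\phi+u^2+\rho)\geq\psi_\alpha\big(\theta-O(1/a)\big).
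\end{equation}
Comparing with \eqref{rel}, we see that $\zeta\to0$, and that in the limit $i-2\phi+u^2+\rho=\theta$ and $\cC=\psi_\alpha(\theta)$. This proves (b).

(c) We must show that $\cC\geq\psi_\alpha(\theta)-O(\cE/(aL))$. In setting (I), this follows from \eqref{bounded} and \eqref{holder}, since $a^{-1/2}\leq1/L$. It also follows from \eqref{bounded} when $\lim\theta>0$, since $\psi_\alpha$ is uniformly Lipschitz on compact subsets of $(0,1]$. In the remaining case $\theta\to0$ and $\alpha\to0$. By (b), we then have $i=0$ eventually and $\phi\to0$. Now \eqref{con0} and $Q\leq0.201af$ give $\rho\geq\theta+\phi$. Hence $\cC\geq\sqrt{\theta+\phi}-2\phi\geq\sqrt\theta\geq\psi_\alpha(\theta)$ as soon as $\theta+\phi\leq\frac1{16}$.

For the last claim, note that the most likely profile is either not $1$-relevant or obeys (c). Multiply by the number of profiles and use Lemma \ref{lem-rough}.
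\end{proof}

\subsection{Completion of the proofs}\label{sec-compl}

Write $a(t)$ for the value of $a$ belonging to $t$. We first claim that, uniformly over $t$ with $a(t)<L^3$,
\begin{equation}\label{diamond}
\log\PP(\Td\geq t)\leq-\Psi(t)+O(a(t)+L).
\end{equation}
If not, then along some sequence the left-hand side exceeds $-\Psi(t)+K_n(a(t)+L)$ with $K_n\to\infty$. This forces $a(t)\to\infty$, since $\Psi(t)=O(L)$ for bounded $t$. Choosing $w=o(K_n)$ in setting (II), where $\cE=O(a(t)+wL)$, we contradict Proposition \ref{prop-rel}.

Next, suppose that $T\geq k$ and $\min\{\Td,k\}=t$. Then there are $k-t$ solitary triangles, and removing their edges does not change $\Td$. A union bound over these triangles and the monotonicity of $\Td$ give
\begin{equation}\label{split}
\PP\big(T\geq k,\ \min\{\Td,k\}=t\big)\leq\frac{\mu^{k-t}}{(k-t)!}\,\PP(\Td\geq t).
\end{equation}
From now on, $a,\theta,\alpha,\Psi_0$ refer to $k$.

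\begin{proof}[Proof of Theorem \ref{thm-log}]
Proposition \ref{prop-lower} with $j=0$, and Proposition \ref{prop-rel} in settings (I) and (III), give \eqref{main2}. For $a<L^3$, \eqref{main1} follows from Proposition \ref{prop-lower}, \eqref{diamond} and \eqref{split}.

For $a\geq L^3$, by \eqref{main2} it suffices to show that the minimum in \eqref{main1} is at least $\Psi(k)-O(a)$. For all $0\leq j\leq k$ we have
\[
\Psi(k)-\Psi(k-j)\leq O(Lj^{2/3}+a).
\]
For $j>\binom{a-1}2$ this follows from \eqref{Psi-rough}. For smaller $j$ it follows from \eqref{holder}, because $a(k-j)\in\{a-1,a\}$ and the values of \eqref{Psi} at $(a,\theta=0)$ and at $(a-1,\theta=1)$ differ by $O(a+L)$. Finally, $\log(j!/\mu^j)\geq j-O(1)$, and $CLj^{2/3}-j\leq C^3L^3=O(a)$ for every constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poi}]
We use Lemma \ref{lem-disj} for $j\leq L^{10}$, and the bound $\PP(T=j,\Td=0)\leq\mu^j/j!$ for larger $j$. Since $k=o(L^3)$, we get $\PP(T\geq k,\Td=0)=(1+o(1))\PP(\mathrm{Poi}(\mu)\geq k)$, and the same with all triangles required to be vertex-disjoint. By \eqref{split},
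\[
\PP(T\geq k,\ \Td\geq1)\leq\frac{\mu^k}{k!}\sum_{t=1}^k\Big(\frac k\mu\Big)^t\,\PP(\Td\geq t).
\]
For $t\leq k$ we have $t\log(k/\mu)\leq(c_*-\varepsilon+o(1))t^{2/3}L$. By \eqref{diamond} and \eqref{Psi-rough}, the $t$-th term is therefore at most $n^{-\varepsilon t^{2/3}/2}$ once $t$ exceeds a constant. The finitely many other terms are $o(1)$, since $\PP(\Td\geq1)=O(n^4p^5)=O(1/n)$. So the sum is $o(1)$.
\end{proof}

\section{The variational problem}\label{S4}

\begin{proof}[Proof of Lemma \ref{lem-var}]
Write $\psi=\psi_\alpha$ and $\theta_c=\theta_c(\alpha)$.

\smallskip\noindent\textbf{Step 1: Subadditivity.}
The function $\chi(y)=\psi(y)-y$ has period $1$, is concave on $[0,1]$, vanishes at $0$ and $1$, and is at most $\frac14$. Let $y,y'\in(0,1)$. If $y+y'\leq1$, then concavity gives $\chi(y+y')\leq\chi(y)+\chi(y')$, with equality only if $\chi$ is affine on $[0,y+y']$. If $y+y'>1$, then the same argument for $\chi(1-\cdot)$ gives the same inequality, with equality only if $\chi$ is affine on $[y+y'-1,1]$. Hence $\psi$ is subadditive. As $\chi$ is strictly concave on $[0,\theta_c]$, the inequality is strict if $y\leq\theta_c$.

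Put $s=2\phi-u^2\geq1.59\phi$ and $g=(1+\alpha)\phi-\alpha\max\{u,4u^2\}$. Then
\begin{equation}\label{chain}
\psi(i-s+\rho)\leq i+\psi(-s)+\psi(\rho)\leq i-g+h(\rho)=\cC,
\end{equation}
where the second inequality is proved in the next two steps.

\smallskip\noindent\textbf{Step 2: $\psi(\rho)\leq h(\rho)$.}
For $\rho<1$ we have $\psi(\rho)\leq\sqrt\rho$. For $\rho\geq1$ we have $\psi(\rho)\leq\lfloor\rho\rfloor+\sqrt{\rho-\lfloor\rho\rfloor}\leq\frac12(1+\sqrt2)\rho<1.21\rho$. Equality thus requires $\rho<1$ and $\rho\leq\theta_c$.

\smallskip\noindent\textbf{Step 3: $g\leq-\psi(-s)$.}
First let $s<1$, and put $u_0=1-\sqrt{1-s}$. Then $-\psi(-s)=\max\{u_0,\frac12(1+\alpha)s\}$. From $u\leq\phi=\frac12(s+u^2)$ and $\phi<1$ we get $u\leq u_0$. Now
\[
g\leq\tfrac12(1+\alpha)(s+u^2)-\alpha u .
\]
The right-hand side is strictly convex in $u$. It equals $\frac12(1+\alpha)s$ at $u=0$, and $u_0$ at $u=u_0$. This proves the inequality. Equality requires either $u=0$, or $u=\phi=u_0=-\psi(-s)$.

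Next let $s\geq1$. Then $-\psi(-s)\geq\max\{1,s-\frac14\}\geq0.8s$, and also $-\psi(-s)\geq\frac12(1+\alpha)s$. If $\alpha\leq\frac14$, then $g\leq1.25s/1.59<0.8s$. If $\alpha>\frac14$, then $4\alpha>\frac12(1+\alpha)$, so $g\leq\frac12(1+\alpha)s$, strictly unless $u=0$. Thus, for $s\geq1$, equality requires $u=0$ and $-\psi(-s)=\frac12(1+\alpha)s$.

\smallskip\noindent\textbf{Step 4: The cases of equality.}
Suppose that \eqref{chain} holds with equality and $\theta=i-s+\rho\in[0,1)$.

If $\rho>0$, then $\rho<1$ and $\rho\leq\theta_c$ by Step 2, so that $\alpha<1$. By Step 1, $s$ is an integer, and so $-\psi(-s)=s$. By Step 3, $s=0$. This is (E2).

If $\rho=0$ and $u>0$, then Step 3 gives $0<s<1$. So $i=1$, $\theta=1-s$, $u=\phi=1-\sqrt\theta$ and $\psi(\theta)=\sqrt\theta$. This is (E3).

If $\rho=u=0$, then $\phi=\frac12(i-\theta)$. If also $\alpha=0$, then $\frac12(i+\theta)=\cC\leq\sqrt\theta$, which excludes $i\geq1$. This is (E1).
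\end{proof}

\section{Structure of the conditioned graph}\label{S5}

We now assume the conditions of Theorem \ref{thm-exact}, and work in setting (I) or (III) with $t=k$. By passing to subsequences, we may assume that $\alpha$ and $\theta$ converge. Write $\beta=\sqrt\theta$, $b_z=\lceil x_z\rceil$ and $e_m=\lceil y_m\rceil$.

\subsection{Reduction to two shapes}

Let $\eta\to0$, and let $H$ be a graph without isolated vertices on a set $W$ of $a+O(1)$ vertices. Let $\mathcal A_H$ be the event that $G[W]=J[W]=H$, that $e(J)\leq a^2$, and that at most $\eta a$ edges of $J$ are not inside $W$.

\begin{lem}{\bf [Two shapes]}\label{lem-shapes}
If $\eta\to0$ slowly enough, then, conditionally on $T\geq k$, whp $\mathcal A_H$ holds for some $H$ of one of the following shapes.
\begin{enumerate}
\item[\rm(P)] $H$ has $m$ vertices with $a<m\leq a+Z$, and $f$ non-edges with $|f-\frac12(m-a-\theta)a|\leq\eta a$.
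\item[\rm(C)] $W=A\cup\{v\}$ with $|A|=a$ and $v\notin A$, the set $A$ spans $z\leq\eta a$ non-edges, and $v$ has degree $b$ with $|b-\beta a|\leq\eta a$.
\end{enumerate}
Shape {\rm(P)} is needed only if $\lim\alpha>0$, and shape {\rm(C)} only if $\lim\theta\leq\lim\theta_c(\alpha)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop-lower} and Lemma \ref{lem-rough}, there is a $K=K(\lambda)$ such that, conditionally on $T\geq k$, whp $J$ is concentrated and the profile is $K$-relevant. By Proposition \ref{prop-rel}, every such profile is within $o(1)$ of one of (E1)--(E3), uniformly.

In case (E1), we have $X=o(a)$, $i\geq1$ and $\lim\alpha>0$, so we are in setting (I). In this setting, the bound on $i$ in Proposition \ref{prop-rel}(a) can be taken to depend on $\lambda$ only, since otherwise a diagonal sequence of relevant profiles would be unbounded. Hence $i\leq Z$ for small $\varepsilon$, and $W=S$ has shape (P).

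In case (E2), take $A=S$ and $v=v_1$. We have $f=o(a)$, $X'=o(a)$ and $d=(\beta+o(1))a$. At most $2X'/w$ other vertices were deleted, so $v$ has $d-o(a)$ neighbours in $A$. It has $\beta a-o(a)>w$ common neighbours in $J$ with each vertex of $A$, and so $G[W]=J[W]$. This is shape (C).

In case (E3), we have $X=o(a)$, $f=(1-\beta+o(1))a$ and $Q=(1-o(1))\binom f2$. So some edge $vv'$ of $F$ has degrees $d_v\geq d_{v'}$ in $F$ with $d_v+d_{v'}\geq(1-o(1))f$. There are at least $(d_{v'}-1)(d_v-2)$ pairs of disjoint edges in $F$, which forces $d_{v'}=o(f)$. Thus all but $o(a)$ edges of $F$ contain $v$, and $W=S$ has shape (C).
\end{proof}

\subsection{Two concentration estimates}

Saving one edge gains a power of $n$ in probability, and loses order $a$ triangles. The next two lemmas show that recovering these triangles by a fluctuation costs more than any power of $n$.

\begin{lem}{\bf [Triangles outside the near-clique]}\label{lem-out}
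Fix $c,M>0$. For $n$ large and $ca\leq x\leq a^2$,
\[
\PP\big(\mathcal A_H,\ T\geq T(H)+\nu_{|W|}+x\ \big|\ G[W]=H\big)\leq n^{-Mx/a}.
\]
\end{lem}

\begin{proof}
We sum over the possible trusses, with $X\leq\eta a$ edges not inside $W$. By Lemma \ref{lem-outer}(a), those with $X\geq2Mx/a$ contribute at most $2n^{-1.96Mx/a}$. Let $X<2Mx/a$. A triangle of $J$ not contained in $H$ uses at least two of the $X$ edges, and $\binom X2+\lambda X\leq(\eta a+\lambda)X=o(x)$. So there are at least $\nu+x/2$ light triangles, where $\nu=\nu_{|W|}+\lambda X=O(x)$. By Lemmas \ref{lem-light} and \ref{lem-outer}, these trusses contribute at most $2\exp(\sigma-\Omega(\kappa x))$. Now use \eqref{par}.
\end{proof}

\begin{lem}{\bf [Cherries among the missing edges]}\label{lem-cherry}
Let $F$ be a uniform graph with $m\to\infty$ vertices and $f=\Theta(m)$ edges, and put $\bar Q=2f^2/m$. Fix $c,M>0$. If $cm\leq x=o(m^2)$, then $\PP(Q(F)\geq\bar Q+x)\leq m^{-Mx/m}$ for $m$ large. Moreover, whp $Q(F)=\bar Q+o(m)$ and $T(F)=o(m)$.
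\end{lem}

\begin{proof}
Any $j$ given pairs are all edges with probability at most $(f/\binom m2)^j$. Let $D=\lceil m^{0.1}+20Mx/m\rceil$. The probability that some degree is at least $D$ is at most $m(O(1)/D)^D\leq m^{-D/20}=o(m^{-Mx/m})$.

If all degrees are below $D$, then a cherry shares an edge with fewer than $4D$ cherries. Let $s=\lfloor x/(8D)\rfloor$. Then $Q(F)\geq\bar Q+x$ yields at least $(\bar Q+x/2)^s$ sequences of $s$ edge-disjoint cherries, while their expected number is at most $\bar Q^s$. This has probability at most $(1+x/(2\bar Q))^{-s}$. If $x\leq m^{1.1}$, then the bound is $\exp(-\Omega(m^{0.9}))$. If $x>m^{1.1}$, then $s=\Omega(m)$ and the bound is $m^{-\Omega(m)}$. Both are $o(m^{-Mx/m})$.

Since $c$ and $M$ are arbitrary and $Q(F)\leq f^2$, it follows that $\EE(Q(F)-\bar Q)_+=o(m)$. Direct computation gives $\EE Q(F)=\bar Q+O(1)$ and $\EE T(F)=O(1)$. Hence $\EE|Q(F)-\bar Q|=o(m)$, and the last claim follows.
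\end{proof}

\subsection{Summing over the two shapes}

Put $\tau_m(y)=\binom m3\big(y/\binom m2\big)^3$, so that $\tau_m(y_m)+\nu_m=k$. Let $m=a+O(1)$. For $f=O(a)$, we have $\tau_m(\binom m2-f)=\binom m3-f(m-2)+2f^2/m+O(1)$, and the derivative of $\tau_m$ there is $(1+o(1))a$. In particular, $\binom m2-y_m=\frac12(m-a-\theta)a+O(1)$. By \eqref{inex}, a graph $H$ on $m$ vertices whose complement $F$ has $f=O(a)$ edges satisfies
\begin{equation}\label{tau}
T(H)=\tau_m(e(H))+\big(Q(F)-2f^2/m\big)-T(F)+O(1).
\end{equation}

\begin{prop}{\bf [Sharp upper bound]}\label{prop-upper}
$\PP(T\geq k)\leq(1+o(1))\big(\sum_zU_z+\sum_mV_m\big)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-shapes}, it suffices to sum $\PP(\mathcal A_H,\,T\geq k)$ over $H$.

\smallskip\noindent\textbf{Shape (P).}
Here $a\geq n^{\Omega(1)}$. Fix $m$. In the relevant range of $y$, the ratio $\bb(\binom m2,y-1)/\bb(\binom m2,y)$ is $\Theta(an)$. So the graphs with $e(H)\geq e_m$ contribute at most $(1+o(1))V_m$.

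Now let $e(H)=e_m-j$ with $1\leq j=o(a)$. The sum of $\PP(G[W]=H)$ over these graphs is at most $n^{3j}V_m$. Genericity gives $y_m-e(H)\geq\varepsilon^3j$, and hence $k-\tau_m(e(H))-\nu_m\geq\frac12\varepsilon^3ja$. Put $x=\frac15\varepsilon^3ja$. By \eqref{tau}, the event $T\geq k$ requires $Q(F)\geq2f^2/m+x$ or $T\geq T(H)+\nu_m+x$. Lemmas \ref{lem-cherry} and \ref{lem-out}, with $M$ large, supply a factor $n^{-4j}$. The sum over $j\geq1$ is $o(V_m)$.

\smallskip\noindent\textbf{Shape (C).}
Here $\alpha\leq(1-\beta)/(1+\beta)+o(1)$. In particular, $a=o(n)$ and $\nu_{a+1}=o(a)$. Let $U(z,b)$ be the sum of $\PP(G[W]=H)$ over the graphs with parameters $z$ and $b$, so that $U(z,b_z)=U_z$. For $z=o(a)$ and $b=(\beta+o(1))a$,
\begin{equation}\label{ratios}
\frac{U(z,b-1)}{U(z,b)}=\Theta(n),\qquad \frac{U(z+1,b)}{U(z,b)}=\Theta\Big(\frac{a^2n}{z+1}\Big),\qquad x_z=x_0+\Big(\frac1\beta+o(1)\Big)z .
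\end{equation}
By \eqref{inex}, $T(H)\leq\binom a3-z(a-2)+\binom z2+\binom b2$. So, for $b\leq x_z$,
\begin{equation}\label{deficit}
k-T(H)-\nu_{a+1}\geq0.9\,\beta a\,(x_z-b)-\tfrac12z^2-o(a).
\end{equation}

Let $z\leq Z$. The terms with $b\geq b_z$ contribute at most $(1+o(1))U_z$. For $b=b_z-j$ with $j\geq1$, genericity makes \eqref{deficit} at least $\frac12\varepsilon^3\beta ja$, and Lemma \ref{lem-out} supplies a factor $n^{-2j}$. These terms sum to $o(U_z)$.

Let $z>Z$, and put $b'=\lfloor x_z-1-z^2/(\beta a)\rfloor$. For $b=b'-j$ with $j\geq0$, \eqref{deficit} is at least $\frac12(j+1)\beta a$, and Lemma \ref{lem-out} supplies a factor $n^{-2(j+1)}$. By \eqref{ratios}, the sum over all $b$ is then at most $U(z,b')$. Since $b'\geq b_0-3+(1/\beta-o(1))z$,
\[
U(z,b')\leq U_0\,n^{3-(1/\beta-1-2\alpha-o(1))z}.
\]
The bound on $\alpha$ and $1-\beta\geq\varepsilon/2$ give
\[
\frac1\beta-1-2\alpha\geq\frac{(1-\beta)^2}{\beta(1+\beta)}-o(1)\geq\frac{\varepsilon^2}8-o(1).
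\]
As $Z\varepsilon^2/8\geq4$, the sum over $z>Z$ is $o(U_0)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-exact} and \ref{thm-tv}]
We first show that $T\geq k$ whp in each planted model. In $\mathsf C_z$, the planted graph has at least $k+\binom{b_z}2-\binom{x_z}2-z$ triangles, which is at least $k$ by genericity. In $\mathsf P_m$, genericity, \eqref{tau} and Lemma \ref{lem-cherry} show that whp it has at least $k-\nu_m+\frac13\varepsilon^3a$ triangles. Given the planted graph, the number of triangles with exactly two planted vertices is a sum of $n-m$ independent variables. Its mean is $\nu_m-O(1)$ and its variance is $O(nm^2p^2)=O(a)$. Chebyshev's inequality gives $T\geq k$ whp.

Next, the planted set can be recovered. In each model, the expected number of triangles not inside it is $O(a)$, so whp there are fewer than $a^{3/2}$. In $\mathsf P_m$, whp $Q(F)=O(a)$, so the planted graph has minimum degree $a-O(\sqrt a)$. In $\mathsf C_z$, it has exactly one vertex of degree at most $(1-\varepsilon/3)a$, namely $v$. In both cases, whp the planted set equals the set $W(G)$ of vertices that lie in at least $\varepsilon a^2/4$ triangles.

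For each model, consider the graphs $G$ with $T\geq k$ such that $G[W(G)]$ is a possible planted graph of that model. In the perforated case, require also that its minimum degree exceeds $(1-\varepsilon/3)a$. These classes are disjoint. Let $\mathcal D$ be their union. For a graph $G$ in the class of $\mathsf C_z$, its probability under $\PP$ equals $U_z$ times the probability that $\mathsf C_z$ produces $G$ with planted set $W(G)$. The same holds for $\mathsf P_m$ and $V_m$.

It follows that $\PP(\mathcal D)=(1-o(1))(\sum_zU_z+\sum_mV_m)$, and that the mixture is within $o(1)$ of $\PP(\,\cdot\mid\mathcal D)$ in total variation. Since $\mathcal D\subseteq\{T\geq k\}$, Proposition \ref{prop-upper} gives \eqref{main3} and $\PP(\mathcal D\mid T\geq k)\to1$.
\end{proof}

\subsection{The largest clique}

\begin{proof}[Proof of Theorem \ref{thm-clique}]
In each model, whp fewer than $a^{3/2}$ triangles are not inside the planted set, so every clique of size at least $a/2$ lies inside it. In $\mathsf C_z$, whp the $z$ missing pairs are disjoint, and then $\omega(G)=a-z$. In $\mathsf P_m$, Tur\'an's theorem for the line graph shows that $F$ has a matching of size at least $f^2/(f+2Q(F))$, which whp is $\Omega(a)$. A clique omits a vertex from each pair of this matching, so $\omega(G)\leq(1-c)a$.

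With $i=m-a$, Stirling's formula gives
\[
\log U_z=-\Psi_0-\big(\sqrt\theta+o(1)\big)aL,\qquad
\log V_m=-\Psi_0-\big(i-\tfrac12(1+\alpha)(i-\theta)+o(1)\big)aL .
\]
The last coefficient is smallest at $i=1$. By \eqref{psi}, the perforated models carry all but $o(1)$ of the weight in case (a), and the capped models do so in case (b). Both claims now follow from Theorem \ref{thm-tv}.

For the proportions, we may restrict to $\varepsilon$-generic $k$ with $|\theta-\theta_c(\alpha)|\geq\varepsilon$, and let $\varepsilon\downarrow0$ at the end. By \eqref{ratios},
\begin{equation}\label{Uratio}
U_z/U_0=\Theta\big(a^{2z}\,n^{z-(b_z-b_0)}\big),\qquad x_{z+1}-x_z=\theta^{-1/2}+o(1).
\end{equation}

Let $a=n^{1/3+o(1)}$, so that $\theta_c(\alpha)\to\frac14$. If $\theta\geq\theta_c(\alpha)+\varepsilon$, then whp $\omega(G)<a$ by (a). If $\theta\leq\theta_c(\alpha)-\varepsilon$, then $x_{z+1}-x_z>2$, and so $b_z-b_0\geq2z$. By \eqref{Uratio}, $U_z/U_0\leq n^{-z/3+o(1)}$, and whp $\omega(G)=a$ by (b). This gives the proportions $\frac14$ and $\frac34$.

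Let $a=n^{o(1)}$, so that $\theta_c(\alpha)\to1$ and (b) applies. We always have $b_{z+1}-b_z\geq1$. By \eqref{Uratio}, $U_0$ dominates if $b_1-b_0\geq2$, while $U_1\gg U_0$ if $b_1-b_0=1$. The fractional part of $x_0$ is asymptotically uniform as $k$ runs over the values with $\theta$ in any fixed interval. Hence the proportion of $k$ with $b_1-b_0\geq2$ tends to
\[
\int_0^1\min\{1,\theta^{-1/2}-1\}\,d\theta=\tfrac12 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Basak and R.~Basu. Upper tail large deviations of regular subgraph counts in Erd\H{o}s-R\'enyi graphs in the full localized regime. arXiv:1912.11410.

\bibitem{BRC} M.~Basu Roy Chowdhury. Universality in prelimiting tail behavior for regular subgraph counts in the Poisson regime. arXiv:2304.01162.

\bibitem{CHH} S.~Chakraborty, R.~van der Hofstad and F.~den Hollander. Sparse random graphs with many triangles. arXiv:2112.06526.

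\bibitem{CHH2} S.~Chakraborty, R.~van der Hofstad and F.~den Hollander. Tame sparse exponential random graphs. arXiv:2406.17390.

\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.

\bibitem{CV} S.~Chatterjee and S.~R.~S.~Varadhan. The large deviation principle for the Erd\H{o}s-R\'enyi random graph. \emph{European J. Combin.} 32, 2011.

\bibitem{Cohen} J.~Cohen. Trusses: cohesive subgraphs for social network analysis. Technical report, National Security Agency, 2008.

\bibitem{CAHMS} A.~Cohen Antonir, M.~Harel, F.~Mousset and W.~Samotij. Upper tails for irregular graphs beyond the mean-field regime. arXiv:2606.14564.

\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms} 1, 1990.

\bibitem{GHN} S.~Ganguly, E.~Hiesmayr and K.~Nam. Upper tail behavior of the number of triangles in random graphs with constant average degree. \emph{Combinatorica} 44, 2024. arXiv:2202.06916.

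\bibitem{HMS} M.~Harel, F.~Mousset and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.} 171, 2022. arXiv:1904.08212.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142, 2004.

\bibitem{Keevash} P.~Keevash. Shadows and intersections: stability and new proofs. \emph{Adv. Math.} 218, 2008. arXiv:0806.2023.

\bibitem{LPY} J.~Lintott, W.~Perkins and C.~Yap. Local large deviations for triangles in sparse random graphs. arXiv:2609.21890.

\bibitem{LZ} E.~Lubetzky and Y.~Zhao. On the variational problem for upper tails in sparse random graphs. \emph{Random Structures Algorithms} 50, 2017.

\end{thebibliography}

\end{document}
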